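# Bounds on the total width of multiple plank coverings of the Euclidean ball

Claude

*Autonomous unpublished manuscript*

## Abstract

Plank theorems give lower bounds on the total width of a family of slabs covering a convex body. A question going back to Falconer asks whether covering the Euclidean unit ball $k$ times requires total width $2k$, as it does in dimensions two and three. This article answers the question for every multiplicity $k$ and every dimension $d$: the bound holds if and only if $k\le 2$ or $d\le 3$. The main step is to show that the volumetric bound on the $k$-dimensional sphere remains valid in all higher dimensions. This has three consequences. First, every double covering has total width at least $4$. Second, every $k$-fold covering with $k\ge2$ has total width at least $\sqrt{2\pi k}$, which is within a factor $1.6$ of the optimum in high dimension. Third, the minimal total width has order $k/\sqrt{\min(k,d)}$. The optimal double coverings are also classified. Finally, the lower bounds are extended to coverings by arbitrary convex sets, which gives a multiple covering version of Kadets' theorem.

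## 1 Introduction

The plank problem consists in covering a convex body by slabs whose widths have the smallest possible sum. It was solved by Moese (1932) for the disc and by Bang (1951) in general. It has since been studied in normed spaces (Ball, 1991), for convex pieces (Kadets, 2005), on the sphere (Jiang and Polyanskii, 2017) and for partial coverings (Bakaev and Polyanskii, 2026). A survey is given by Verreault (2022).

Let $B^d$ be the closed unit ball of $\mathbb R^d$, and let $S^D$ be the unit sphere of $\mathbb R^{D+1}$. A *plank* is a set
$$
P=\{x:\ |v\cdot x-a|\le t\},\qquad |v|=1,\quad a\in\mathbb R,\quad t>0 .
$$
It has normal $v$, half-width $t$ and width $2t$, and it is *centered* if $a=0$. A finite family of sets, with repetitions allowed, is a *$k$-fold covering* of a set $K$ if every point of $K$ belongs to at least $k$ members of the family. Let $W(k,d)$ be the infimum of the total width over all $k$-fold coverings of $B^d$ by planks. Bang's theorem gives $W(1,d)=2$, and $k$ copies of a single plank give $W(k,d)\le 2k$.

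Falconer (1980) asked for a multiple covering version of Bang's theorem. In dimensions two and three he proved it for bodies whose minimal width is twice their inradius; see Remark 3.2 in Bezdek and Litvak (2016), where the corresponding question for relative widths is listed as open. For the ball, the question is whether
$$
W(k,d)=2k . \tag{1}
$$

Three approaches are available. The first one is volumetric. Let $\sigma_m(t)$ be the normalized measure of $\{x\in S^m:|x_1|\le t\}$. For $m\ge2$ and $0\le t\le1$,
$$
\sigma_m(t)=\gamma_m\int_{-t}^{t}(1-s^2)^{m/2-1}\,ds,\qquad 
\gamma_m=\frac{\Gamma((m+1)/2)}{\sqrt\pi\,\Gamma(m/2)}, \tag{2}
$$
and $\sigma_m(t)=1$ for $t\ge1$. For $d\ge3$, integrating the multiplicity over $S^{d-1}$ gives $W(k,d)\ge k/\gamma_{d-1}$. This proves (1) for $d=3$, since $\gamma_2=1/2$, but the bound tends to zero as $d\to\infty$. It cannot be improved for weighted coverings, so that (1) fails for $d\ge4$ and $k$ large. This is shown in Section 8 of Akopyan et al. (2019), which is devoted to fractional versions of Bang's problem (see also Aharoni et al., 2002).

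The second approach finds an uncovered point by maximizing an auxiliary function. This is Bang's method, and it also underlies the polynomial arguments of Ortega-Moreno (2021), Zhao (2022) and Glazyrin et al. (2023). It does not depend on the dimension, but it is designed to avoid all the planks at once. Applied directly to a double covering, it only gives total width $2$.

The third approach is recent. The strong polarization inequality of Martínez and Ortega-Moreno (2026), in the weighted form of Galicer et al. (2026), states that for unit vectors $v_i$ and positive weights $p_i$ summing to one, some unit vector $x$ satisfies $\sum_i p_i^2/(v_i\cdot x)^2\le1$. Taking $p_i$ proportional to the widths shows that a $k$-fold covering by *centered* planks has total width at least $2\sqrt k$. For $k=2$ this is $2\sqrt2$, whereas (1) predicts $4$.

This article combines the first two approaches. A sum of potentials, one for each plank, is maximized over the sphere. At the maximum, the second order condition is tested only on a subspace spanned by the normals of $k$ planks containing that point. As shown in Proposition 2, the outcome is the volumetric bound of $S^k$, however large $d$ is. Proposition 3 deduces that
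$$
W(2,d)=4\qquad\text{and}\qquad W(k,d)\ge\sqrt{2\pi k}\qquad(k\ge2,\ d\ge1),
$$
with no assumption on the positions of the planks. Together with an elementary example, this determines exactly when (1) holds. The exact value of $W(k,d)$ for $k\ge3$ and $d\ge4$ is not obtained here, but it is determined up to an absolute constant factor.

Section 2 presents the coverings for which (1) fails. Section 3 proves the lower bound and gives its consequences for planks. Section 4 describes the optimal double coverings. Section 5 treats convex pieces and other convex bodies, and Sect. 6 lists some open questions. The longer proofs are collected in the appendices.

## 2 Coverings with small total width

A point of the ball cannot have many large coordinates. The next proposition turns this observation into economical coverings. The construction is elementary, and it is included to show how far the lower bounds of Sect. 3 are from optimal.

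**Proposition 1** (Upper bounds). *The following hold.*

1. *If $k\ge2$ and $d\ge2k-2$, then $W(k,d)\le4\sqrt{k-1}$.*
2. *If $k\ge3$ and $d\ge4$, then $W(k,d)<2k$.*
3. *If $k\ge2$ and $d\ge2$, then $W(k,d)\le 8\sqrt2\,k/\sqrt{\min(k,d)}$.*

*Proof.* Let $q$ be an integer with $1\le q\le d/2$, and consider the planks $\{|x_j|\le q^{-1/2}\}$ for $j=1,\dots,2q$. A point lying outside $q$ of them has norm larger than one. Hence they form a $(q+1)$-fold covering of $B^d$, and their total width is $4\sqrt q$.

The choice $q=k-1$ gives the first item. For the second, take $q=2$ and add $k-3$ planks of width $2$ containing the ball. The total width is $4\sqrt2+2(k-3)<2k$.

For the third item, take $q=\min(k-1,\lfloor d/2\rfloor)$ and repeat the family $\lceil k/(q+1)\rceil\le 2k/(q+1)$ times. The total width is at most $8k/\sqrt{q+1}$, and $q+1\ge\min(k,d)/2$. ∎

For $k=2$ the construction has total width exactly $4$, so it leaves (1) undecided. The next section shows that no other construction does better.

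## 3 The lower bound

The argument uses only one property of planks, which is shared by all compact convex sets (see Sect. 5.1).

**Definition 1** (Enclosed set). Let $r\ge0$. A set $C$ is *$r$-enclosed* if there are unit vectors $u_1,\dots,u_p$, real numbers $b_1,\dots,b_p$ and positive weights $\lambda_1,\dots,\lambda_p$ summing to one, such that
$$
C\subset\bigcap_{a=1}^p\{x:\ u_a\cdot x\le b_a\},\qquad \sum_{a=1}^p\lambda_au_a=0,\qquad \sum_{a=1}^p\lambda_ab_a=r .
$$
The vectors $u_a$ are the *normals* of the enclosure.

A plank with normal $v$ and half-width $t$ is $t$-enclosed, with normals $\pm v$ and weights $1/2$.

**Proposition 2** (Dimension reduction). *Let $D\ge2$, $k\ge1$ and $m=\max(2,\min(k,D))$. Let $C_1,\dots,C_n\subset\mathbb R^{D+1}$ be a $k$-fold covering of $S^D$, where $C_i$ is $r_i$-enclosed. Then*
$$
\sum_{i=1}^n\sigma_m(r_i)\ge k . \tag{3}
$$

For planks and $m=D$, Eq. (3) is the volumetric bound. The content of the proposition is that $m$ need not grow with $D$. The proof is given in Sect. 3.2.

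### 3.1 Consequences for planks

**Proposition 3** (Total width of multiple coverings). *Let $k\ge1$, $d\ge1$ and $m=\max(2,\min(k,d-1))$. Then $W(k,d)\ge k/\gamma_m$. In particular:*

1. *$W(k,d)=2k$ if and only if $k\le2$ or $d\le3$.*
2. *For $k\ge2$ and $d\ge2k-2$,*
$$\sqrt{2\pi k}\le W(k,d)\le4\sqrt{k-1},$$
*and the lower bound holds for every $d$.*
3. *For $k\ge2$ and $d\ge2$,*
$$
\sqrt{2\pi}\,\frac{k}{\sqrt{\min(k,d)}}\le W(k,d)\le 8\sqrt2\,\frac{k}{\sqrt{\min(k,d)}} .
$$

*Proof.* Consider a $k$-fold covering of $B^d$ by planks with half-widths $t_i$. If $d\ge3$, it is a $k$-fold covering of $S^{d-1}$. If $d\le2$, replace each plank $P$ by $P\times\mathbb R^{3-d}$. This gives a $k$-fold covering of $S^2$ by planks with the same widths.

Proposition 2 therefore applies with $D=\max(2,d-1)$. Since $m\ge2$, Eq. (2) gives $\sigma_m(t)\le2\gamma_mt$ for all $t\ge0$. Hence $\sum_i2t_i\ge k/\gamma_m$.

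If $k\le2$ or $d\le3$, then $m=2$ and $k/\gamma_m=2k$. The other cases of the first item are given by Proposition 1.

Log-convexity of the Gamma function gives $\Gamma(y+1/2)^2\le y\,\Gamma(y)^2$, so that $\gamma_m\le\sqrt{m/(2\pi)}$. Furthermore, $m\le k$ when $k\ge2$, and $m\le d$ when $d\ge2$. This proves the remaining lower bounds. The upper bounds are those of Proposition 1. ∎

**Remark 1.** The ratio between the two bounds in the second item is smaller than $4/\sqrt{2\pi}<1.6$. In the first case where (1) fails, the results give $3\pi/2\le W(3,d)\le4\sqrt2$ for all $d\ge4$.

### 3.2 Potentials on the sphere

Let $x\in S^D$, and let $\psi$ be a function of class $C^2$ near $x$ on $S^D$. For a subspace $\Pi\subset x^\perp$ with orthonormal basis $\xi_1,\dots,\xi_m$, define
$$
\Delta_\Pi\psi(x)=\sum_{j=1}^m\frac{d^2}{d\tau^2}\,\psi(x\cos\tau+\xi_j\sin\tau)\Big|_{\tau=0}. \tag{4}
$$
This is the trace on $\Pi$ of the Hessian of $\psi$. Equivalently, it is the Laplacian at $x$ of the restriction of $\psi$ to the unit sphere of $\Pi+\mathbb Rx$. It is nonpositive at a local maximum of $\psi$. Lower bounds on such partial traces define the $m$-plurisubharmonic functions studied by Harvey and Lawson (2013).

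The next lemma attaches a potential to each enclosed set. All its partial traces are at least $-c$, and inside the set they equal $1-c$ for suitable subspaces. The potential is not smooth, so these properties are stated for functions touching it from below, as in Calabi (1958).

**Lemma 1** (Potential of an enclosed set). *Let $2\le m\le D$, and let $C\subset\mathbb R^{D+1}$ be $r$-enclosed. Assume that $\sigma_m(r)<c<1$, or that $c=1$. Then there is a continuous function $\varphi:S^D\to\mathbb R$ with the following property.*

*For each $x\in S^D$ there are a normal $u$ of the enclosure and a function $\psi$ of class $C^2$ near $x$, with $\psi\le\varphi$ near $x$ and $\psi(x)=\varphi(x)$, such that for every $m$-dimensional subspace $\Pi\subset x^\perp$:*

*(i) $\Delta_\Pi\psi(x)\ge-c$;*

*(ii) $\Delta_\Pi\psi(x)=1-c$ if $x\in C$ and $u\in\Pi+\mathbb Rx$;*

*(iii) if $m=2$, then $\Delta_\Pi\psi(x)\ge-c+\dfrac c4\operatorname{dist}(u,\Pi+\mathbb Rx)^2$.*

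The proof is given in Appendix A. The potential is a maximum of functions $H(u\cdot x)$, whose profiles $H$ solve a Poisson equation on $S^m$. Such a function has the prescribed partial trace when $u\in\Pi+\mathbb Rx$. The key point is that tilting $u$ out of this subspace cannot bring the trace below $-c$.

**Remark 2.** For $m=2$ the construction is explicit. Beyond a face with normal $u$, and up to an additive constant, the profile is $c\log(1+s)$. With $s=u\cdot x$, the trace of this function on a plane $\Pi$ lies between $-c$ and $-2cs/(1+s)$. The second quantity is at least $-c$ because $s\le1$.

*Proof of Proposition 2.* For each $i$, choose $c_i\in(\sigma_m(r_i),1)$ if $r_i<1$, and $c_i=1$ otherwise. Let $\varphi_i$ be the potential given by Lemma 1. The continuous function $\sum_i\varphi_i$ attains its maximum on $S^D$ at some point $x$.

Let $u_i$ and $\psi_i$ be the vectors and functions that the lemma associates with $x$. Near $x$,
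$$
\sum_i\psi_i\le\sum_i\varphi_i\le\sum_i\varphi_i(x)=\sum_i\psi_i(x),
$$
so $\sum_i\psi_i$ has a local maximum at $x$.

Choose a set $I$ of $k$ indices such that $x\in C_i$ for all $i\in I$. The projections on $x^\perp$ of the vectors $u_i$, $i\in I$, span a space of dimension at most $\min(k,D)\le m$. Since $m\le D$, they lie in an $m$-dimensional subspace $\Pi\subset x^\perp$. Thus $u_i\in\Pi+\mathbb Rx$ for $i\in I$.

Using (ii) for $i\in I$ and (i) for the other indices gives
$$
0\ \ge\ \sum_{i=1}^n\Delta_\Pi\psi_i(x)\ \ge\ \sum_{i\in I}(1-c_i)-\sum_{i\notin I}c_i\ =\ k-\sum_{i=1}^nc_i . \tag{5}
$$
Letting each $c_i$ decrease to $\sigma_m(r_i)$ proves (3). ∎

## 4 Analysis of the optimal double coverings

The bound $W(2,d)\ge4$ coincides with the volumetric bound in dimension three. The next proposition shows that a double covering can approach this value only if its normals are close, on average, to a three-dimensional subspace.

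**Proposition 4** (Stability). *Let $d\ge3$. Consider a double covering of $B^d$ by planks with normals $v_i$ and half-widths $t_i\le1$. Then there is a three-dimensional subspace $E\subset\mathbb R^d$ such that*
$$
\sum_it_i\ \ge\ 2+\frac14\sum_it_i\operatorname{dist}(v_i,E)^2 . \tag{6}
$$

*Proof.* Follow the proof of Proposition 2 with $k=m=2$, noting that $\sigma_2(t_i)=t_i$ and $u_i=\pm v_i$. Let $E=\Pi+\mathbb Rx$. For $i\in I$ the distance from $v_i$ to $E$ is zero. For $i\notin I$, use (iii) in place of (i). Then (5) becomes
$$
\sum_ic_i\ge2+\frac14\sum_ic_i\operatorname{dist}(v_i,E)^2 .
$$
The subspace $E$ depends on the numbers $c_i$. By compactness of the Grassmannian, it converges along a subsequence as each $c_i$ tends to $t_i$. This proves (6). ∎

**Definition 2** (Parallel tiling). A *parallel tiling* is a family of planks $\{x:v\cdot x\in J_j\}$ with a common normal $v$, where the intervals $J_j$ have disjoint interiors and union $[-1,1]$.

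**Proposition 5** (Equality case). *In any dimension, a double covering of $B^d$ by planks has total width $4$ if and only if it can be partitioned into two parallel tilings.*

The proof is given in Appendix B. The directions of the two tilings are arbitrary. The covering of Sect. 2 with $q=1$ is the case of two orthogonal tilings, each reduced to a single plank.

## 5 Extensions

This section considers two generalizations: the planks are replaced by convex sets, and the ball is replaced by another convex body.

### 5.1 Convex pieces

Kadets (2005) proved that convex sets covering the unit ball have inradii summing to at least one. The next proposition extends this to multiple coverings.

**Proposition 6** (Multiple coverings by convex sets). *Let $C_1,\dots,C_n$ be closed convex sets that meet $B^d$ and form a $k$-fold covering of $B^d$. Let $r_i$ be the inradius of $C_i\cap B^d$, and let $m=\max(2,\min(k,d-1))$. Then*
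$$
\sum_{i=1}^nr_i\ \ge\ \frac{k}{2\gamma_m}.
$$
*In particular, $\sum_ir_i\ge2$ for $k=2$, and $\sum_ir_i\ge\sqrt{\pi k/2}$ for every $k\ge2$. When $d\ge3$, it is enough that the sets form a $k$-fold covering of $S^{d-1}$.*

The proof is given in Appendix C. The bound for $k=2$ is attained by two copies of the ball. By Proposition 1, the bound $\sum_ir_i\ge k$ again holds for all coverings exactly when $k\le2$ or $d\le3$.

### 5.2 Other convex bodies

**Proposition 7** (Double coverings of convex bodies). *Let $K\subset\mathbb R^d$ be a convex body with inradius $\varrho$. Every double covering of $K$ by planks has total width at least $4\varrho$. If $K$ is centrally symmetric, the smallest possible total width is twice the minimal width of $K$.*

*Proof.* Apply Proposition 3 to a largest ball contained in $K$. A centrally symmetric body has minimal width $2\varrho$, and two copies of a narrowest plank containing it attain the bound. ∎

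**Remark 3.** Some assumption such as symmetry is needed. Consider an equilateral triangle of height one, whose minimal width is one. At most one barycentric coordinate of a point exceeds $1/2$. The three planks on which a given barycentric coordinate lies in $[0,1/2]$ thus form a double covering, with total width $3/2<2$.

**Remark 4.** The relative width of a plank is its width divided by the width of $K$ in the same direction. By affine invariance, Proposition 3 shows that a double covering of an ellipsoid has total relative width at least $2$. This does not extend to all symmetric bodies. The planks $\{|x_j|\le1/2\}$, $j=1,2,3$, cover the octahedron $\{|x_1|+|x_2|+|x_3|\le1\}$ twice, with total relative width $3/2$.

## 6 Concluding remarks

This article shows that a $k$-fold covering of a sphere of any dimension, with $k\ge2$, obeys the volumetric bound of $S^k$. It follows that Falconer's bound $2k$ for the ball holds exactly when $k\le2$ or $d\le3$. The same argument determines the order of the minimal total width in all cases, classifies the optimal double coverings, and applies to arbitrary convex pieces.

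Two questions are left open. The first is the exact value of $W(k,d)$ for $k\ge3$ and $d\ge4$, and in particular whether $4\sqrt{k-1}$ is optimal for $d\ge2k-2$. The second is to describe the symmetric bodies for which every double covering has total relative width at least $2$. By Remark 4, this class contains the ellipsoids but not the octahedron.

## A Proof of Lemma 1

If $c=1$, the functions $\varphi=\psi=0$ satisfy (i), (ii) and (iii) with any normal $u$. Assume from now on that $\sigma_m(r)<c<1$. Let $r'\in(r,1)$ be such that $\sigma_m(r')=c$.

For $s\in[-1,1]$, let
$$
\rho(s)=\gamma_m(1-s^2)^{m/2-1},\qquad w(s)=\gamma_m(1-s^2)^{m/2},\qquad \Psi(s)=\int_s^1\rho(\tau)\,d\tau .
$$
Then $\Psi$ decreases strictly from $1$ to $0$, $\Psi(-s)=1-\Psi(s)$ and $w'(s)=-ms\rho(s)$. For $0\le s\le1$ it follows that
$$
ms\,\Psi(s)\le\int_s^1m\tau\rho(\tau)\,d\tau=w(s). \tag{7}
$$

**Step 1: two convex functions.** Let $R=\Psi/\rho$ on $(-1,1)$, and let $\alpha=m/2-1\ge0$. The change of variable $\tau=s+(1-s)y$ gives
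$$
R(s)=(1-s)\int_0^1(1-y)^\alpha f_y(s)\,dy,\qquad f_y(s)=\Big(1-y+\frac{2y}{1+s}\Big)^{\alpha}. \tag{8}
$$
For constants $A,B\ge0$ that are not both zero, the function $z\mapsto\log(A+B/z)$ is nonincreasing on $(0,\infty)$. It is also convex, since its second derivative is $z^{-2}-A^2/(Az+B)^2\ge0$. Hence $f_y$ is nonincreasing and convex, and
$$
\big((1-s)f_y(s)\big)''=-2f_y'(s)+(1-s)f_y''(s)\ge0 .
$$
So $R$ is convex.

Equation (8) also shows that $\Psi/w=R/(1-s^2)$ extends smoothly across $s=1$. By symmetry, $(1-\Psi)/w$ extends smoothly across $s=-1$.

Now define $\beta:[-1,1]\to[-1,1]$ by
$$
\Psi(\beta(s))=(1-c)\Psi(s).
$$
The function $\beta$ is continuous, and $s<\beta(s)<1$ for $-1\le s<1$. Since $\Psi(r')=(1-c)/2$, one has $\beta(0)=r'$. Differentiating twice on $(-1,1)$ gives
$$
\beta'(s)=\frac{R(\beta(s))}{R(s)}>0,\qquad \beta''(s)=\beta'(s)\,\frac{R'(\beta(s))-R'(s)}{R(s)}\ge0 .
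$$
Thus $\beta$ is convex. With $\theta=\beta'(0)>0$,
$$
\beta(s)\ge r'+\theta s\qquad\text{for all }s\in[-1,1]. \tag{9}
$$

**Step 2: a threshold for each face.** Let $u_a,b_a,\lambda_a$ be as in Definition 1. Set
$$
\delta=\frac{r'-r}{2},\qquad z_a=\frac{b_a+\delta-r'}{\theta},\qquad \mathcal A=\{a:\ z_a<1\}.
$$
For $a\in\mathcal A$, let $s_a=\max(z_a,-1)\in[-1,1)$. By (9),
$$
\beta(s_a)\ge r'+\theta z_a=b_a+\delta>b_a . \tag{10}
$$

Call an index $a\in\mathcal A$ *admissible at* $x\in S^D$ if $u_a\cdot x>s_a$ or $s_a=-1$. Every $x$ has an admissible index. Indeed, Definition 1 gives
$$
\sum_a\lambda_a(u_a\cdot x-z_a)=\frac{\delta}{\theta}>0 .
$$
So $u_a\cdot x>z_a$ for some $a$. This index belongs to $\mathcal A$ because $u_a\cdot x\le1$, and it is admissible.

**Step 3: the potential.** For $a\in\mathcal A$ and $s_a<s<1$, let
$$
g_a(s)=(1-c)\,\frac{\Psi(s_a)-\Psi(s)}{w(s)},\qquad h(s)=c\,\frac{\Psi(s)}{w(s)} .
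$$
Both functions are positive. The inequality $g_a(s)\le h(s)$ is equivalent to $(1-c)\Psi(s_a)\le\Psi(s)$, that is, to $s\le\beta(s_a)$. By Step 1, $h$ extends smoothly across $s=1$, and $g_a$ extends smoothly across $s=-1$ when $s_a=-1$. In particular $\min(g_a,h)$ is bounded. Define
$$
H_a(s)=\begin{cases}0,& -1\le s\le s_a,\\[2pt] \displaystyle\int_{s_a}^s\min\big(g_a(\tau),h(\tau)\big)\,d\tau,& s_a\le s\le1,\end{cases}
\qquad
\varphi(x)=\max_{a\in\mathcal A}H_a(u_a\cdot x).
$$
The functions $H_a$ are continuous and nonnegative, so $\varphi$ is continuous.

**Step 4: a function touching from below.** Fix $x\in S^D$. An index that is not admissible at $x$ contributes zero to the maximum defining $\varphi(x)$. Hence this maximum is attained at an admissible index $a$. Write $u=u_a$, $s=u\cdot x$ and $b=\beta(s_a)$. A function $G$ is defined near $s$ as follows.

*Case 1: $s<b$.* Let $G=H_a$. By admissibility, $G$ is smooth near $s$, with $G'=g_a$. This includes the situation $s=s_a=-1$.

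*Case 2: $s\ge b$.* Let $G(\tau)=H_a(b)+\int_b^\tau h$ for $\tau\in(s_a,1]$. This function is smooth, and it equals $H_a$ on $[b,1]$. On $(s_a,b)$ one has $G\le H_a$, because $g_a\le h$ there.

In both cases, $\psi(y)=G(u\cdot y)$ is smooth near $x$, satisfies $\psi\le\varphi$ near $x$, and $\psi(x)=\varphi(x)$.

Consider the quantity
$$
LG=(1-s^2)G''(s)-msG'(s).
$$
For $|s|<1$ it equals $(wG')'(s)/\rho(s)$. Since $(wg_a)'=(1-c)\rho$ and $(wh)'=-c\rho$,
$$
LG=1-c\ \text{ in Case 1},\qquad LG=-c\ \text{ in Case 2}. \tag{11}
$$
These identities extend to $s=\pm1$ by continuity.

Furthermore, $G'(s)\ge0$, and $G'(s)\le h(s)$ when $s>0$. For $0<s<1$, Eq. (7) gives $ms\,h(s)\le c$, and the same holds at $s=1$ by continuity. Therefore, whatever the sign of $s$,
$$
c-msG'(s)\ge0 . \tag{12}
$$

**Step 5: the partial traces.** For a unit vector $\xi\in x^\perp$,
$$
\frac{d^2}{d\tau^2}\,G\big(u\cdot(x\cos\tau+\xi\sin\tau)\big)\Big|_{\tau=0}=G''(s)\,(u\cdot\xi)^2-sG'(s).
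$$
Let $\Pi\subset x^\perp$ have dimension $m$. Write the squared norm of the projection of $u$ on $\Pi$ as $\eta(1-s^2)$ with $\eta\in[0,1]$, taking $\eta=1$ if $|s|=1$. Then
$$
\operatorname{dist}(u,\Pi+\mathbb Rx)^2=(1-\eta)(1-s^2),
$$
and $\eta=1$ if and only if $u\in\Pi+\mathbb Rx$. Summing over an orthonormal basis of $\Pi$ gives
$$
\Delta_\Pi\psi(x)=\eta(1-s^2)G''(s)-msG'(s)=\eta\,LG-(1-\eta)\,msG'(s). \tag{13}
$$
By (11), $LG\ge-c$. Hence
$$
\Delta_\Pi\psi(x)\ge-c+(1-\eta)\big(c-msG'(s)\big). \tag{14}
$$
Item (i) follows from (12) and (14).

For (ii), let $x\in C$. Then $s\le b_a<b$ by (10), so Case 1 occurs. If $u\in\Pi+\mathbb Rx$, then $\eta=1$, and (11) and (13) give $\Delta_\Pi\psi(x)=1-c$.

For (iii), let $m=2$. Then $\Psi(s)=(1-s)/2$ and $w(s)=(1-s^2)/2$, so $h(s)=c/(1+s)$. For $s>0$,
$$
c-2sG'(s)\ge c\,\frac{1-s}{1+s}\ge\frac c4\,(1-s^2).
$$
For $s\le0$ the left hand side is at least $c$, so the same lower bound holds. Inserting it in (14) proves (iii). ∎

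## B Proof of Proposition 5

Two parallel tilings form a double covering with total width $4$.

Conversely, consider a double covering by planks $\{x:v_i\cdot x\in J_i\}$ with half-widths $t_i$ and $\sum_it_i=2$. Each interval $J_i$ is contained in $[-1,1]$. Otherwise it could be shortened without changing the intersection of the plank with the ball, which would contradict $W(2,d)=4$. In particular $t_i\le1$.

If $d\ge3$, Proposition 4 shows that all the normals lie in a three-dimensional subspace $E$. If $d\le2$, extend the planks to $E=\mathbb R^3$ as in the proof of Proposition 3. In both cases the planks form a double covering of the unit sphere $S$ of $E$.

By Archimedes' theorem, plank $i$ covers a fraction $t_i$ of the area of $S$. The multiplicity $N$ of the covering therefore has mean $2$ on $S$. Since $N\ge2$, it follows that $N=2$ almost everywhere on $S$.

Group the planks according to the line spanned by their normal, and choose one unit vector $v$ on each such line. Let $N_v(s)$ be the number of planks of this group that contain the hyperplane $\{v\cdot x=s\}$, so that
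$$
N(x)=\sum_vN_v(v\cdot x).
$$

Assume that $N_v$ has different one-sided limits at some $s\in(-1,1)$. The circle $S\cap\{v\cdot x=s\}$ meets the boundaries of the planks from other groups in finitely many points. Near any other point of this circle, $N$ takes two different values on two open sets. This contradicts $N=2$ almost everywhere.

Hence each $N_v$ equals a positive integer $n_v$ on $[-1,1]$, except at finitely many points, and $\sum_vn_v=2$. A group with $n_v=1$ is a parallel tiling.

If $n_v=2$, start from an interval of the group with left endpoint $-1$. Whenever an interval ends at a point $s<1$, another one starts at $s$, because the one-sided limits of $N_v$ agree. Following such intervals up to $1$ yields a parallel tiling. The remaining intervals cover $[-1,1]$ exactly once almost everywhere, so they form a second one. ∎

## C Proof of Proposition 6

The first step is the standard fact that a nonempty compact convex set $K$ with inradius $r\ge0$ is $r$-enclosed. Let $h_K$ be its support function, and let
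$$
\kappa(o)=\min_{|u|=1}\big(h_K(u)-u\cdot o\big).
$$
For $o\in K$, $\kappa(o)$ is the radius of the largest ball centered at $o$ and contained in $K$. For $o\notin K$ it is negative. Hence $\kappa$ attains its maximum $r$ at some point $o$.

Let $U$ be the compact set of unit vectors attaining the minimum in $\kappa(o)$. Assume that $0$ is not in the convex hull of $U$. Then some vector $\xi$ satisfies $u\cdot\xi<0$ for all $u\in U$. By compactness, $\kappa(o+\varepsilon\xi)>\kappa(o)$ for small $\varepsilon>0$, which is a contradiction.

Therefore $\sum_a\lambda_au_a=0$ for finitely many $u_a\in U$ and positive weights $\lambda_a$ summing to one. The numbers $b_a=h_K(u_a)=u_a\cdot o+r$ satisfy $\sum_a\lambda_ab_a=r$, and $K\subset\{u_a\cdot x\le b_a\}$ for every $a$. So $K$ is $r$-enclosed.

Now apply this to the sets $C_i\cap B^d$. If $d\ge3$, they form a $k$-fold covering of $S^{d-1}$. If $d\le2$, their products with $\mathbb R^{3-d}$ are still $r_i$-enclosed and form a $k$-fold covering of $S^2$. In both cases Proposition 2 gives
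$$
k\le\sum_i\sigma_m(r_i)\le2\gamma_m\sum_ir_i .
$$
The particular cases follow from $\gamma_2=1/2$ and from $\gamma_m\le\sqrt{k/(2\pi)}$ for $k\ge2$. ∎
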